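\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{MDS Array Codes with Optimal Rebuilding and Optimal Update over Fields Independent of the Code Length}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zigzag codes of Tamo, Wang and Bruck are MDS array codes with $k$ systematic nodes and $r$ parity nodes. They have optimal update, they rebuild $e$ erased systematic nodes by accessing the optimal fraction $e/r$ of the surviving data, and they have $r^{k-1}$ rows, the fewest possible. How large a field do these properties require? Fields of size $3$ and $4$ suffice for two and three parities, but for four or more parities the known field sizes grow with $k$. In this paper we show that for every $r$ a single field serves all $k$. When $r$ is a power of a prime $p$, we give explicit coefficients in the field of size $pr$ that retain all the above properties. For example, $\F_8$ suffices for four parities and any number of nodes. For arbitrary $r$ we construct new codes with $r^{k-1}$ rows, optimal update and optimal rebuilding of one systematic node, both explicitly over every field of size at least $k+r$ and over a field of size $r^{O(r)}$. Finally, if the number of rows may exceed the minimum by a factor less than $2kr^3$, then the optimal field size $3$ is attained for all $k$, $r$ and $e$.
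\end{abstract}

\section{Introduction}

A storage system protected by a systematic MDS (maximum distance separable) array code keeps its data in $k$ nodes and adds $r$ parity nodes, so that any $k$ of the $n=k+r$ nodes determine the data. Each node is a column of an array over a finite field $\F_q$, and the entries of the array are called elements. Two operations are frequent in such a system. The first is writing an information element, which changes at least one element in each parity node. If it changes exactly one, the code has \emph{optimal update}. The second is rebuilding erased systematic nodes. The fraction of the surviving elements that is read for this purpose is the \emph{rebuilding ratio}. It is at least $1/r$ for one erasure \cite{Dimakis} and at least $e/r$ for $e$ erasures \cite{TWB,WTB}. As in \cite{TWB}, rebuilding in this paper always refers to systematic nodes.

Tamo, Wang and Bruck \cite{TWB} showed that both operations can be optimal in the same code; see also the independent work \cite{CHL}. Their \emph{zigzag codes} have optimal update and ratio $e/r$ for every $e$. They have $r^{k-1}$ rows, and no code with optimal update and ratio $1/r$ has fewer. The parameter that remained unsettled is the field size. For $r=2$ the field $\F_3$ suffices, and the journal version of \cite{TWB} shows that $\F_4$ suffices for $r=3$, whatever the value of $k$. For larger $r$ the coefficients are obtained in \cite{TWB,WTB} from the Combinatorial Nullstellensatz. They are not explicit, and the field grows with $k$. The best later result that we know of is due to Zhang, Kiah and Dau \cite{ZKD}. They proved that Cauchy coefficients make a zigzag code MDS when its rows are indexed by $\Z_2^m$ and the field has characteristic $2$ and size at least $n$. This applies to the optimal codes when $r$ is a power of $2$, and the field still grows with $k$.

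More is known if one of the requirements is dropped. Without optimal update, the ratio $1/r$ is achieved with far fewer rows over fields of size linear in $n$ \cite{RSE,YB2,SVK}, and Liu, Li and Tang \cite{LLT} achieve it over fields that depend only on $r$. Ye and Barg \cite{YB1} have codes with optimal update and $q\ge rn$ in which each surviving node transmits a fraction $1/r$ of its size, but computes it by reading all its elements.

Is the constant field size special to two and three parities? We show that it is not. Suppose first that $r$ is a prime power. Take an additive subgroup $G$ of order $r$ in $\F_q$ and an element $\gamma\notin G$. Index the parity elements by the points $y\in G^k$, and the elements of node $j$ by the lines parallel to the $j$-th axis. Each parity element is a combination of the $k$ lines through its point, and we give the line in direction $j$ the coefficient
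$$\frac{1}{\gamma+y_1+\dots+y_j}.$$
Only $r$ different coefficients occur, and the code is MDS for every $k$. Coefficients that depend on a partial sum of the row index were used in \cite{TWB} for $r=2,3$, and matching the characteristic of the field to the group is the idea of \cite{ZKD}. What is new is the choice of the function, together with an induction that merges the erased nodes, one at a time, into a single polynomial of low degree.

When $r$ is not a prime power, no field has such a subgroup. For these values we change the permutations as well as the coefficients, and index the elements by paths in a tree. The resulting codes can be decoded by an elimination along the tree, which gives explicit coefficients whenever $q\ge n$. The tree also leaves room to simulate extension fields by permuting the rows that are already present, and this removes the dependence of $q$ on $k$.

\begin{table}[ht]
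\centering
\caption{Systematic $(k+r,k)$ MDS array codes with optimal update and rebuilding ratio $1/r$.}
\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
 & Parities $r$ & Rows & Field size\\ \hline
\cite{TWB} & $2$, $3$ & $r^{k-1}$ & $3$, $4$\\
\cite{TWB,WTB} & any & $r^{k-1}$ & grows with $k$, not explicit\\
\cite{ZKD} & $2^a$ & $r^{k-1}$ & any even $q\ge k+r$\\ \hline
Theorem \ref{thm:main} & $p^a$ & $r^{k-1}$ & $pr$\\
Theorem \ref{thm:tree} & any & $r^{k-1}$ & any $q\ge k+r$\\
Theorem \ref{thm:const} & any $r\ge3$ & $r^{k-1}$ & $r^{O(r)}$\\
Theorem \ref{thm:ternary} & any & $<2kr^{k+2}$ & $3$\\ \hline
\end{tabular}
\end{table}

Our contributions, which are compared with earlier work in Table \ref{tab}, are thus the following codes with optimal update: 1) for $r=p^a$, explicit codes with the minimum number of rows and ratio $e/r$ for all $e$, over the field of size $pr$; 2) for every $r$, codes with the minimum number of rows and ratio $1/r$, explicit over any field of size at least $n$; 3) codes with the same parameters over a field that depends only on $r$; and 4) for every $r$, explicit ternary codes with ratio $e/r$ for all $e$ and polynomially many times the minimum number of rows. The codes in 2) and 3) are claimed to be optimal only for a single erasure, and we do not determine the smallest possible field at the minimum number of rows.

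Section \ref{sec:main} contains the construction for prime powers. Section \ref{sec:setting} sets up a description of general codes with optimal update and gives lower bounds. Section \ref{sec:tree} treats an arbitrary number of parities, and Section \ref{sec:const} makes the field independent of $k$ in that case. Multiple erasures and the ternary codes are the subject of Section \ref{sec:multi}, and Section \ref{sec:end} closes with open problems.

\section{$(k+r,k)$ MDS Array Code Construction for Prime Powers $r$}\label{sec:main}

Throughout, $k,r\ge2$ and all codes are linear. We write $[k]=\{1,\dots,k\}$ and $[i,j]=\{i,\dots,j\}$. The systematic nodes are numbered by $[k]$.

We begin with a symmetric description of the zigzag permutations. Let $G$ be an abelian group of order $r$. The \emph{label} of a point $y\in G^k$ is $\kappa(y)=y_1+\dots+y_k$. A \emph{$j$-line} is a set of $r$ points that differ only in coordinate $j$. It contains one point of each label. Systematic node $j$ stores one element for each of the $r^{k-1}$ $j$-lines, so its content is a function $a_j:G^k\to\F_q$ that does not depend on $y_j$. Parity node $l\in G$ stores the elements
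\begin{equation}\label{eq:enc}
z(y)=\sum_{j=1}^k c_j(y)\,a_j(y)
\end{equation}
for the $r^{k-1}$ points of label $l$, where the coefficients $c_j(y)$ are nonzero. We call this a \emph{zigzag code on $G$}. For $G=\Z_r$, indexing the points of each label by $(y_2,\dots,y_k)$ and each line by its point of label $0$ gives the optimal permutations of \cite{TWB}.

Every zigzag code has optimal update. To rebuild node $j$, access the points with $y_j=0$ and the lines that consist of such points. This is a fraction $1/r$ of each surviving node, and each accessed parity element reveals a different erased element.

It remains to make the code MDS. Suppose that a set $J$ of $t$ systematic nodes is erased and a set $L$ of $t$ parity nodes survives. After the known terms are subtracted, recovery is possible exactly when the system
\begin{equation}\label{eq:mds}
\sum_{j\in J}c_j(y)\,a_j(y)=0\qquad\text{for all $y$ with }\kappa(y)\in L
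\end{equation}
has only the zero solution. The code is MDS if and only if this holds whenever $1\le|J|=|L|\le\min\{k,r\}$.

\begin{cnstr}\label{c:main}
Let $r$ be a power of a prime $p$, and let $q>r$ be a power of $p$. Choose an additive subgroup $G\subset\F_q$ of order $r$ and an element $\gamma\in\F_q\setminus G$. Take the zigzag code on $G$ with coefficients
$$c_j(y)=\frac1{\gamma+y_1+\dots+y_j}.$$
\end{cnstr}

\begin{thm}\label{thm:main}
For every $k$, Construction \ref{c:main} is a $(k+r,k)$ MDS array code with $r^{k-1}$ rows, optimal update and rebuilding ratio $1/r$. In particular, the field of size $pr$ suffices for all $k$.
\end{thm}

The ratio $e/r$ for $e$ erasures will follow in Theorem \ref{thm:multi}. We illustrate the construction with the smallest new case.

\begin{xmpl}
Let $r=4$ and $\F_8=\F_2(\omega)$ with $\omega^3=\omega+1$. Take $G=\{0,1,\omega,\omega+1\}$ and $\gamma=\omega^2$. The partial sums $0,1,\omega,\omega+1$ give the coefficients $\omega^5,\omega,\omega^3,\omega^2$, respectively. For $k=3$, the point $(1,\omega,1)$ has partial sums $1,\omega+1,\omega$. Hence parity node $\omega$ stores
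$$z(1,\omega,1)=\omega\,a_1(*,\omega,1)+\omega^2a_2(1,*,1)+\omega^3a_3(1,\omega,*).$$
The same four coefficients work for every $k$. Similarly, $\F_{256}$ serves every $k$ and every $r\in\{2,4,\dots,128\}$.
\end{xmpl}

The proof of Theorem \ref{thm:main} rests on the next lemma. The polynomial $g$ in it plays the role of the first $m$ erased nodes.

\begin{lem}\label{lem:merge}
Let $1\le m\le t\le r$ and $L\subseteq G$ with $|L|=t$. Consider $\F_q$-valued functions of the variables $u,y_{m+1},\dots,y_t\in G$, and put $s_j=u+y_{m+1}+\dots+y_j$ for $j\in[m,t]$. Suppose that
\begin{enumerate}
\item $g$ is a polynomial in $u$ of degree less than $m$, whose coefficients are arbitrary functions of $y_{m+1},\dots,y_t$;
\item for each $j\in[m+1,t]$, the function $a_j$ does not depend on $y_j$;
\item whenever $s_t\in L$,
\begin{equation}\label{eq:merge}
g+\sum_{j=m+1}^t\frac{a_j}{\gamma+s_j}=0 .
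\end{equation}
\end{enumerate}
Then $g$ and all the $a_j$ are zero.
\end{lem}

\begin{IEEEproof}
A polynomial of degree less than $r$ is determined by its values on $G$, so we need not distinguish such polynomials from functions. We use downward induction on $m$. If $m=t$, then $g$ is a polynomial of degree less than $t$ that vanishes on $L$, so $g=0$.

Let $m<t$, and assume that the space $V$ of all tuples $(g,a_{m+1},\dots,a_t)$ satisfying 1)--3) is nonzero. Write $v=y_{m+1}$. For $d\in G$, the substitution
$$(u,v)\mapsto(u+d,\,v-d)$$
preserves conditions 1) and 2). It fixes $s_{m+1},\dots,s_t$, so it also preserves 3). Thus the $p$-group $G$ acts linearly on $V$. The size of $V$ and the size of every nontrivial orbit are divisible by $p$, hence so is the number of fixed tuples. Since $0$ is fixed, there is a nonzero fixed tuple.

The functions in this tuple depend on $(u,v)$ only through $u'=u+v=s_{m+1}$. Suppressing the other variables, $g(u,v)=g(u',0)$ is a polynomial in $u'$ of degree less than $m$. Moreover $a_{m+1}(u,v)=a_{m+1}(0,u')=a_{m+1}(0,0)$ by 2), so $a_{m+1}$ does not depend on $u'$. Define
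$$g'=(\gamma+u')\,g+a_{m+1},\qquad a_j'=(\gamma+u')\,a_j\quad(j\in[m+2,t]).$$
These are functions of $u',y_{m+2},\dots,y_t$. The first is a polynomial in $u'$ of degree less than $m+1$, and $a'_j$ does not depend on $y_j$. Multiplying \eqref{eq:merge} by $\gamma+u'$ shows that they satisfy 3) with $m+1$ in place of $m$. By induction they are all zero.

Evaluating the zero polynomial $g'$ at $u'=-\gamma$ gives $a_{m+1}=0$. Since $\gamma+u'\ne0$ for $u'\in G$, it follows that $g=0$ and $a_j=0$ for $j\ge m+2$. This contradicts the choice of a nonzero tuple.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Consider a solution of \eqref{eq:mds} with $J=\{j_1<\dots<j_t\}$, and fix the coordinates of $y$ outside $J$. With $j_0=0$, put
$$y_i'=y_{j_{i-1}+1}+\dots+y_{j_i},\qquad i\in[t].$$
Each $y'_i$ is a translate of $y_{j_i}$, the coefficient of node $j_i$ is $1/(\gamma+y'_1+\dots+y'_i)$, and $\kappa(y)$ is a translate of $y'_1+\dots+y'_t$. After translating $L$, we may therefore assume that there are only $t$ coordinates and that $J=[t]$.

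Multiply \eqref{eq:mds} by $\gamma+y_1$. The result is \eqref{eq:merge} with $m=1$, $u=y_1$ and $g=a_1$, and with $(\gamma+y_1)a_j$ in place of $a_j$ for $j\ge2$. By Lemma \ref{lem:merge} all the $a_j$ vanish, so the code is MDS.
\end{IEEEproof}

\section{Formal Settings and Lower Bounds}\label{sec:setting}

In this section we describe all codes with optimal update in terms of points and lines. We then discuss how small the array and the field can be.

A \emph{layout} with $M$ rows consists of $rM$ points, a label $\kappa(y)$ for each point $y$, taken from a set of size $r$, and for each $j\in[k]$ a partition of the points into $M$ \emph{$j$-lines}. Every line must contain exactly one point of each label. A layout and nonzero coefficients define a code with optimal update by \eqref{eq:enc}, where $a_j$ is now any function that is constant on $j$-lines. The MDS property is again characterized by \eqref{eq:mds}. Conversely, every systematic MDS code with optimal update has this form. Indeed, the matrix that maps a systematic node into a parity node is invertible and has one nonzero entry in each column. So it is \emph{monomial}, that is, it has exactly one nonzero entry in each row and in each column.

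Following the terminology of \cite{TWB} for permutations, call a layout \emph{orthogonal} if there are sets of points $H_1,\dots,H_k$ such that $H_j$ meets every $j$-line exactly once and is a union of $i$-lines for every $i\ne j$. The next statement is the bound on the array size from \cite{TWB}. We include a proof in the present language, which does not assume that $M$ is a power of $r$.

\begin{prop}\label{prop:rows}
A systematic MDS code with optimal update has rebuilding ratio $1/r$ if and only if its layout is orthogonal. In this case $r^{k-1}$ divides $M$.
\end{prop}

\begin{IEEEproof}
In an orthogonal layout, node $j$ is rebuilt from the $M$ points of $H_j$ and, for each $i\ne j$, the $M/r$ $i$-lines inside it.

Conversely, suppose that node $j$ is rebuilt from $(n-1)M/r$ elements. Any $r$ surviving nodes supply at least $M$ of them, because the other $k-1$ are independent of node $j$. By averaging they supply exactly $M$, and since $n-1>r$, every node supplies $M/r$. Let $H_j$ be the set of the $M$ accessed points. Modulo the accessed information elements, the corresponding $M$ linear forms must span the $M$ erased elements, so they involve no other unknowns. Hence $H_j$ meets every $j$-line, and for $i\ne j$ it is covered by the $M/r$ accessed $i$-lines. Counting points gives orthogonality.

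Finally, $H_1\cap\dots\cap H_{j-1}$ is a union of $j$-lines, so exactly a fraction $1/r$ of it lies in $H_j$. Therefore $|H_1\cap\dots\cap H_k|=M/r^{k-1}$.
\end{IEEEproof}

As observed in \cite{TWB}, optimal update forces $q\ge3$: over $\F_2$, the constant functions $a_1=a_2=1$ solve \eqref{eq:mds} for $J=\{1,2\}$. For the zigzag permutations, some dependence of the field on $r$ is unavoidable.

\begin{prop}\label{prop:field}
If $r$ is prime and a zigzag code on $\Z_r$ is MDS, then $q\ge r+1$. Hence, among fields of characteristic $r$, the size $r^2$ in Theorem \ref{thm:main} is the smallest possible for these codes.
\end{prop}

\begin{IEEEproof}
Take $J=\{1,2\}$ and consider the plane $y_3=\dots=y_k=0$. Let $\pi_j(l)$ be the product of $c_j(y)$ over the points of label $l$ in this plane. Let $l\ne l'$. Since $l-l'$ generates $\Z_r$, the incidence graph between the $2r$ points with these labels and the $2r$ lines of the plane is a single cycle. So the determinant of this part of \eqref{eq:mds} has two terms. Their signs are opposite, because the matrix with all coefficients equal to $1$ is singular over the rationals. The determinant is thus $\pm(\pi_1(l)\pi_2(l')-\pi_2(l)\pi_1(l'))$. It follows that the $r$ nonzero elements $\pi_2(l)/\pi_1(l)$ are distinct.
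\end{IEEEproof}

\section{Generalization to Any Number of Parities}\label{sec:tree}

In an orthogonal layout, the only thing that a $j$-line has to preserve is membership in the sets $H_i$, $i\ne j$. In this section we use this freedom to build a different layout with $r^{k-1}$ rows, on which explicit coefficients can be given for every $r$.

A \emph{word} of length $m$ is a sequence $w=(w_0,w_1,\dots,w_m)$ over $[0,r-1]$ with $w_0=0$ and $w_i\ne w_{i-1}$ for all $i\ge1$. Let $W_m$ be the set of these $(r-1)^m$ words. We write $\kappa(w)$ for the last letter of $w$, and $wl$ for the word obtained by appending a letter $l\ne\kappa(w)$. For $S\subseteq[k]$ put
$$\nu_j(S)=|\{i\in S:i<j\}|.$$

\begin{cnstr}\label{c:tree}
The points of the \emph{tree layout} are the pairs $(S,w)$ with $S\subseteq[k]$ and $w\in W_{|S|}$. The label of $(S,w)$ is $\kappa(w)$. For $j\notin S$, the $j$-line with \emph{root} $(S,w)$ is
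$$\{(S,w)\}\cup\{(S\cup\{j\},wl):l\ne\kappa(w)\}.$$
Let $q\ge k+r$, let $\alpha_1,\dots,\alpha_k,\beta_0,\dots,\beta_{r-1}$ be distinct elements of $\F_q$, and let $\theta$ be a primitive element. Assign the coefficients
$$c_j(S,w)=\begin{cases}
(\alpha_j-\beta_{\kappa(w)})^{-1}, & j\in S,\\
(\alpha_j-\beta_{\kappa(w)})\,(-\theta)^{\nu_j(S)}, & j\notin S.
\end{cases}$$
\end{cnstr}

There are $\sum_m\binom km(r-1)^m=r^k$ points, so the layout has $r^{k-1}$ rows. It is orthogonal, with $H_j=\{(S,w):j\notin S\}$.

\begin{thm}\label{thm:tree}
For all $k,r\ge2$ and every prime power $q\ge k+r$, Construction \ref{c:tree} is a $(k+r,k)$ MDS array code with $r^{k-1}$ rows, optimal update and rebuilding ratio $1/r$.
\end{thm}

\begin{xmpl}
Let $r=3$ and $k=2$. In the following array each column lists the points of one parity node, and each row is a $1$-line.
$$\begin{array}{ccc}
\underline{(\emptyset,0)} & (\{1\},01) & (\{1\},02)\\
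(\{1,2\},010) & \underline{(\{2\},01)} & (\{1,2\},012)\\
(\{1,2\},020) & (\{1,2\},021) & \underline{(\{2\},02)}
\end{array}$$
The underlined roots form $H_1$, which is a single $2$-line. So node $1$ is rebuilt by accessing one element of each surviving node.
\end{xmpl}

For the proof we split \eqref{eq:mds} into smaller systems. Fix $J$ with $|J|=t$. For $S_0\subseteq[k]\setminus J$ and $w^0\in W_{|S_0|}$, the \emph{branch} of $(S_0,w^0)$ consists of the points $(S_0\cup S,w)$ such that $S\subseteq J$ and $w$ begins with $w^0$. The branches partition the points. Each has $r^t$ points and is a union of $j$-lines for every $j\in J$. Hence \eqref{eq:mds} consists of one square system of order $tr^{t-1}$ for each branch.

\begin{IEEEproof}[Proof of Theorem \ref{thm:tree}]
Fix $J$ and $L$ of size $t$, a branch, and a solution of \eqref{eq:mds} on it. Abbreviate $(S_0\cup S,w)$ to $(S,w)$, and call $|S|$ the \emph{depth} of $w$. For a word $w$ of depth $m$, define a function on the $m$-subsets of $J$ by
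$$f_w(S)=\sum_{j\in J\setminus S}(\alpha_j-\beta_{\kappa(w)})(-\theta)^{\nu_j(S_0)+\nu_j(S)}a_j(S,w).$$
If $m<t$, define also functions $b_{j,w}$, $j\in J$, on the $(m+1)$-subsets of $J$: put $b_{j,w}(T)=a_j(T\setminus\{j\},w)$ if $j\in T$, and $b_{j,w}(T)=0$ otherwise. The equations say that $f_{w^0}=0$ if $\kappa(w^0)\in L$, and that for every $w$ of depth less than $t$,
\begin{equation}\label{eq:child}
f_{wl}+\sum_{j\in J}\frac{b_{j,w}}{\alpha_j-\beta_l}=0,\qquad l\in L\setminus\{\kappa(w)\}.
\end{equation}

We need two facts. First, the Cauchy matrix $(1/(\alpha_j-\beta_l))_{l\in L,j\in J}$ is invertible. If the row $l'\in L$ is deleted, the kernel of the remaining matrix is spanned by the vector
\begin{equation}\label{eq:ker}
\Big(\frac{\rho_j}{\alpha_j-\beta_{l'}}\Big)_{j\in J},\qquad\text{where }
\rho_j=\frac{\prod_{l\in L}(\alpha_j-\beta_l)}{\prod_{i\in J\setminus\{j\}}(\alpha_j-\alpha_i)}\ne0 .
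\end{equation}
To see this, substitute $X=\beta_l$, $l\ne l'$, in the partial fraction expansion
$$\sum_{j\in J}\frac{\rho_j}{(\alpha_j-\beta_{l'})(X-\alpha_j)}=\frac{\prod_{l\in L\setminus\{l'\}}(X-\beta_l)}{\prod_{j\in J}(X-\alpha_j)}.$$
Second, put $\mu_j=\rho_j(-\theta)^{\nu_j(S_0)}\theta^{\nu_j(J)}$, and define the weighted simplicial boundary of a function $f$ on subsets of $J$ by
$$(\partial f)(S)=\sum_{j\in J\setminus S}(-1)^{\nu_j(S)}\mu_j\,f(S\cup\{j\}).$$
It lowers the size of the subsets by one, and is zero on functions of the empty set. The two orders of adding a pair of elements have opposite signs, so $\partial\partial=0$. Since $b_{j,w}$ is supported on sets containing $j$,
\begin{equation}\label{eq:read}
(\partial b_{j,w})(S)=(-1)^{\nu_j(S)}\mu_j\,a_j(S,w)\qquad\text{for }j\notin S.
\end{equation}

Call $a_j(S,w)$, $j\in J\setminus S$, the \emph{unknowns at $w$}. Every unknown of the system is of this form, since every line has a root. We prove the following statements by downward induction on the depth $m$ of $w$:
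\begin{enumerate}
\item $\partial f_w=0$;
\item if $\kappa(w)\notin L$ or $f_w=0$, then the unknowns at $w$ are zero.
\end{enumerate}
For $m=t$ there are no unknowns at $w$, and $f_w=0$. Let $m<t$. Apply $\partial$ to \eqref{eq:child} and use 1) for the words $wl$. This gives
$$\sum_{j\in J}\frac{\partial b_{j,w}}{\alpha_j-\beta_l}=0,\qquad l\in L\setminus\{\kappa(w)\}.$$
If $\kappa(w)\notin L$, then all $\partial b_{j,w}$ vanish. By \eqref{eq:read} the unknowns at $w$ are zero, so $f_w=0$ and both statements hold.

If $\kappa(w)\in L$, then by \eqref{eq:ker} there is a function $h$ on the $m$-subsets of $J$ with
$$\partial b_{j,w}=\frac{\rho_j}{\alpha_j-\beta_{\kappa(w)}}\,h\qquad\text{for all }j\in J.$$
In particular $\partial h=0$. By \eqref{eq:read} and the definition of $\mu_j$, for $j\in J\setminus S$ we have
\begin{equation}\label{eq:term}
(\alpha_j-\beta_{\kappa(w)})(-\theta)^{\nu_j(S_0)+\nu_j(S)}a_j(S,w)=\theta^{-\nu_j(J\setminus S)}h(S).
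\end{equation}
Summing over $j\in J\setminus S$ yields
$$f_w=\big(1+\theta^{-1}+\dots+\theta^{-(t-m-1)}\big)\,h,$$
which proves 1). The scalar is nonzero, because $\theta$ has order $q-1>r\ge t-m$. So $f_w=0$ implies $h=0$, and 2) follows from \eqref{eq:term}.

We now go through the words in order of increasing depth. Either $\kappa(w^0)\notin L$ or $f_{w^0}=0$, so the unknowns at $w^0$ are zero. Suppose that the unknowns at $w$ are zero, and let $l\ne\kappa(w)$. Then either $l\notin L$, or $f_{wl}=0$ by \eqref{eq:child}. By 2) the unknowns at $wl$ are zero. Hence the solution is zero and the code is MDS.
\end{IEEEproof}

\section{Finite Field Size Independent of the Code Length}\label{sec:const}

Construction \ref{c:tree} needs a separate field element for each node. In this section we remove this need. When $S$ is large there are many words of length $|S|$, and a system \eqref{eq:mds} interacts only with their last $r$ letters. Monomial matrices that act on the earlier letters can therefore play the role of elements of large extension fields. When $S$ is small we use scalars that depend only on the relative order of the nodes, so that the number of conditions on them does not grow with $k$.

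We use two standard facts. If $\theta$ is a primitive element of $\F_q$ and $N$ is a power of an odd prime dividing $q-1$, then $X^N-\theta$ is irreducible over $\F_q$ \cite[Th.~3.75]{LN}. Its companion matrix is monomial. Next, consider a square block matrix whose blocks are polynomials in some commuting matrices. It is invertible if every substitution of eigenvalues for these matrices gives an invertible matrix. This follows by triangularizing them simultaneously over the algebraic closure.

\begin{cnstr}\label{c:const}
Let $r\ge3$ and $q\equiv1\pmod{15}$. Let $\theta$ be a primitive element of $\F_q$, let $x\in\F_q\setminus\{0\}$, and put $h_s=2^sr^2$ for $s\ge0$.

For $s\ge1$, the \emph{$s$-th segment} of a word consists of its letters in positions $5h_s,\dots,10h_s$. Given the two end letters of the segment, its interior can be filled in at least
$$(r-1)^{5h_s-2}(r-2)\ge2^{4h_s}>15^{h_s}$$
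ways. Every integer greater than $15^{h_s}$ is a nonnegative integer combination of the coprime numbers $3^{h_s}$ and $5^{h_s}$. So, for each pair of end letters, we can partition the fillings into classes of these two sizes. Let $Y_s$ act on a class of size $N$ as the companion matrix of $X^N-\theta$. For every $m\ge10h_s$, regard $Y_s$ as a monomial matrix on $\F_q^{W_m}$ that leaves all other letters unchanged. Put $Y_0=xI$.

The \emph{stage} $s(m)$ of an integer $m\ge0$ is the largest $s\ge1$ with $10h_s+r\le m$, or $0$ if there is none. As before, node $j$ stores a function $a_j$ that is constant on the $j$-lines of the tree layout. For a point $(S,w)$ of label $l$, the parity element $z(S,w)$ is the entry $w$ of the vector
$$\sum_{j=1}^kY_{s(|S|)}^{\,l\,\nu_j(S)}\;a_j(S,\cdot)\ \in\ \F_q^{W_{|S|}}.$$
\end{cnstr}

\begin{thm}\label{thm:const}
Let $r\ge3$, and let $q\equiv1\pmod{15}$ be a prime power with $q\ge(42r^3)^{r+2}$. There is an $x$ such that, for every $k$, Construction \ref{c:const} is a $(k+r,k)$ MDS array code with $r^{k-1}$ rows, optimal update and rebuilding ratio $1/r$.
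\end{thm}

For instance, $q$ can be the least power of $16$ that meets the bound. The proof uses the following lemma, which is proved in the Appendix.

\begin{lem}\label{lem:lead}
Give the tree layout the coefficients $c_j(S,w)=X^{\kappa(w)\nu_j(S)}$, where $X$ is an indeterminate. Then on every branch the determinant of \eqref{eq:mds} is a polynomial with leading coefficient $\pm1$.
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:const}]
The matrices $Y_s$ are monomial, and they change neither the set $S$ nor the label of a point. So the code is given by a layout on the same $r^k$ points. Each of its $j$-lines consists of one point with a set $S\not\ni j$ and $r-1$ points with the set $S\cup\{j\}$. Hence the code has optimal update, and the sets $H_j=\{(S,w):j\notin S\}$ show that the layout is orthogonal. It remains to prove the MDS property.

Fix $J$ and $L$ of size $t$, and a set $S_0\subseteq[k]\setminus J$. Put $m_0=|S_0|$ and $s=s(m_0)$. We consider the equations at the points whose set meets $[k]\setminus J$ in $S_0$. Their words have lengths in $[m_0,m_0+t]$, and
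\begin{equation}\label{eq:len}
m_0+t<10h_{s+1}+2r\le21h_s .
\end{equation}
Every stage contains more than $r$ integers, so only $Y_s$ and possibly $Y_{s+1}$ occur. If $Y_{s'}$ occurs and $s'\ge1$, then $10h_{s'}\le m_0+t-r\le m_0$. Thus the matrices that occur act only on the prefix $w^0\in W_{m_0}$ of a word, and they preserve its last letter $l_0$. They commute, because two segments share at most an end letter, which neither matrix changes.

Fix $l_0$ as well. The branches of $(S_0,w^0)$ with $\kappa(w^0)=l_0$ differ only in the prefix. Let $B(X,X')$ be the matrix of \eqref{eq:mds} on one of them, with the coefficients of Lemma \ref{lem:lead}, except that $X$ is replaced by $X'$ at the points whose word length has stage $s+1$. Then the equations for $S_0$ and $l_0$ have the block matrix $B(Y_s,Y_{s+1})$, where the rows and columns within a block are indexed by the prefixes. If $Y_{s+1}$ does not occur, then $B$ does not involve $X'$. Put $D=\det B$. It suffices to show that
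\begin{equation}\label{eq:goal}
D(\eta,\eta')\ne0\quad\text{for all eigenvalues $\eta$ of $Y_s$ and $\eta'$ of $Y_{s+1}$.}
\end{equation}

By Lemma \ref{lem:lead}, $D(X,X)\ne0$, so $D\ne0$. The matrix $B$ has order $tr^{t-1}\le r^r$, and by \eqref{eq:len} its entries have degree less than $21rh_s$. Therefore
\begin{equation}\label{eq:deg}
\deg D<21r^{r+1}h_s<3^{h_s}.
\end{equation}
For $s=0$ the last inequality follows from $r\le3^{r/3}$ and $3+r(r+3)/3\le r^2$. For larger $s$ it follows because $3^h/h$ increases for $h\ge1$.

Suppose that $s\ge1$. Then $\eta$ has degree $3^{h_s}$ or $5^{h_s}$ over $\F_q$, and $\eta'$ has degree $3^{2h_s}$ or $5^{2h_s}$. In all four cases $\eta'$ has degree at least $3^{h_s}$ over $\F_q(\eta)$. By \eqref{eq:deg}, $D(\eta,X')$ is a nonzero polynomial and $\eta'$ is not one of its roots. This proves \eqref{eq:goal}.

Suppose that $s=0$. Then $\eta=x$, and $\eta'$ has degree greater than $\deg D$ over $\F_q$. So \eqref{eq:goal} holds as soon as $D(x,X')$ is not the zero polynomial. By \eqref{eq:deg} this excludes fewer than $21r^{r+3}$ values of $x$. The polynomial $D$ is determined, up to sign, by $l_0$, $L$, $m_0$ and the sequence $(\nu_j(S_0))_{j\in J}$. By \eqref{eq:len} there are at most $r2^r(21r^2)^{r+1}$ possibilities for these data, over all values of $k$ together. The number of excluded values is therefore less than
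$$21r^{r+3}\cdot r2^r(21r^2)^{r+1}=\tfrac14(42r^3)^{r+2}<q-1,$$
and some nonzero $x$ remains.
\end{IEEEproof}

\section{Rebuilding Multiple Erasures}\label{sec:multi}

We return to zigzag codes and consider $e$ erased systematic nodes, $1\le e\le\min\{k,r\}$. The elements that we access are those prescribed in \cite{TWB,WTB}, where the resulting equations are shown to be solvable over a sufficiently large field. The next theorem says that the MDS property already makes them solvable, so the field need not be enlarged.

\begin{thm}\label{thm:multi}
An MDS zigzag code on any abelian group $G$ of order $r$ rebuilds any $e$ systematic nodes with the optimal ratio $e/r$. In particular, this holds for Construction \ref{c:main}.
\end{thm}

\begin{IEEEproof}
Let $J$ be the erased set, choose $E\subseteq G$ with $|E|=e$, and put
$$H=\Big\{y\in G^k:\sum_{j\in J}y_j\in E\Big\}.$$
This set contains a fraction $e/r$ of the points and is a union of $i$-lines for every $i\notin J$. Access these points and lines, which make up a fraction $e/r$ of the surviving elements. We then know $\sum_{j\in J}c_j(y)a_j(y)$ for all $y\in H$.

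Fix the coordinates outside $J$, and let $b$ be their sum. The points of $H$ with these coordinates are exactly those whose label lies in $L=E+b$. The matrix of \eqref{eq:mds} for $J$ and this $L$ is invertible. It is block diagonal, with one square block for each value of the coordinates outside $J$, and our equations form one of the blocks. So they determine all the erased elements with the chosen coordinates.
\end{IEEEproof}

The proof applies unchanged if each element is replaced by a vector and each coefficient by a monomial matrix. This lets us reach the smallest possible field for all $r$ and $e$, at a polynomial cost in the number of rows. Using shifts in place of field elements is a classical device for array codes \cite{BR,BBV}. Here the shift changes a sign when it wraps around.

\begin{cnstr}\label{c:ternary}
Let $N$ be the least power of $2$ with $N\ge kr^3$, and let $Y$ be the companion matrix of $X^N+1$ over $\F_3$. In the zigzag code on $\Z_r$, replace each element by a vector in $\F_3^N$. At a point of label $l\in[0,r-1]$, use the coefficients $c_j(y)=Y^{l(j-1)}$.
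\end{cnstr}

\begin{thm}\label{thm:ternary}
For all $k,r\ge2$, Construction \ref{c:ternary} is a $(k+r,k)$ MDS array code over $\F_3$ with fewer than $2kr^{k+2}$ rows and optimal update. It rebuilds any $e\le\min\{k,r\}$ systematic nodes with ratio $e/r$.
\end{thm}

\begin{IEEEproof}
There are $Nr^{k-1}<2kr^{k+2}$ rows, and the update is optimal because $Y$ is monomial. By the proof of Theorem \ref{thm:multi}, only the MDS property needs to be shown.

Index the points of each label by $(y_2,\dots,y_k)$, and each line by its point of label $0$. The matrix of \eqref{eq:mds} then has the blocks $T_j^{\,l}\otimes Y^{l(j-1)}$, where $T_1=I$ and, for $j\ge2$, $T_j$ is the cyclic shift of coordinate $j$. The matrices $T_j\otimes I$ and $I\otimes Y$ commute, and $T_j^r=I$. So it suffices to show that, for any $r$-th roots of unity $\zeta_j$, the polynomial
$$D(X)=\det\big(\zeta_j^{\,l}X^{l(j-1)}\big)_{l\in L,\,j\in J}$$
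does not vanish at a root $\eta$ of $X^N+1$.

By the rearrangement inequality, the increasing bijection from $L$ to $J$ gives the unique term of highest degree. Hence $D\ne0$, and $\deg D<kr^2/2$. The coefficients of $D$ lie in the splitting field $K$ of $X^r-1$, which has degree less than $r$ over $\F_3$. The element $\eta$ has order $2N$, and $3$ has order $N/2$ modulo $2N$, so $\eta$ has degree $N/2$ over $\F_3$. Its degree over $K$ is therefore greater than $N/(2r)\ge kr^2/2$, and $D(\eta)\ne0$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}

We have shown that optimal update, optimal rebuilding of a systematic node and the minimum array size can be achieved together over a field that depends only on the number of parities. When $r$ is a prime power, one formula gives the coefficients, the field has size at most $r^2$, and any number of systematic erasures is rebuilt optimally. When $r$ is a power of $2$, the field has size $2r$.

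Two questions remain when $r$ is not a prime power, the first case being $r=6$. One is whether the field size $r^{O(r)}$ of Theorem \ref{thm:const} can be made polynomial in $r$. The other is whether a code with exactly $r^{k-1}$ rows, over a field independent of $k$, can also achieve the ratio $e/r$ for every $e$. By Theorem \ref{thm:multi} it would be enough to find MDS coefficients for the zigzag permutations over such a field.

For prime $r$, Theorem \ref{thm:main} and Proposition \ref{prop:field} place the smallest field that serves zigzag codes of all lengths between $r+1$ and $r^2$. The lower bound is attained for $r=2,3$ \cite{TWB}. For larger primes, any improvement of the upper bound must use a characteristic different from $r$.

\appendix[Proof of Lemma \ref{lem:lead}]

\begin{IEEEproof}[Proof of Lemma \ref{lem:lead}]
Write $J=\{j_1<\dots<j_t\}$ and $L=\{l_1<\dots<l_t\}$, and say that a $j_i$-line has direction $i$. The terms of the determinant correspond to perfect matchings between the points of the branch with label in $L$ and the lines through them. In the \emph{standard} matching, each point of label $l_a$ is matched to its line of direction $a$. We show that this matching alone gives the highest degree.

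For a point $y=(S,w)$, where $S$ is the full subset of $[k]$, put
$$n_i(y)=\nu_{j_i}(S),\qquad d_m(y)=n_{m+1}(y)-n_m(y),\qquad \varphi_i(y)=\sum_{m<i}l_md_m(y),$$
for $i\in[t]$ and $m\in[t-1]$. On the branch, $d_m(y)$ equals a nonnegative constant, plus $1$ if $j_m\in S$. Hence $\varphi_i$ is constant on lines of direction $i$. If $y$ has label $l_a$, the exponent of the entry for $y$ and its line of direction $i$ is
$$l_an_i(y)=\big(l_an_a(y)-\varphi_a(y)\big)+\varphi_i(y)-\Delta(y,i),$$
where
$$\Delta(y,i)=\begin{cases}
\sum_{a\le m<i}(l_m-l_a)\,d_m(y), & i\ge a,\\[2pt]
\sum_{i\le m<a}(l_a-l_m)\,d_m(y), & i<a.
\end{cases}$$
The first summand depends only on the point and the second only on the line, so they contribute the same total to every perfect matching. We have $\Delta\ge0$ always, and $\Delta=0$ on the standard matching. It remains to show that no other perfect matching has $\Delta=0$ on all its edges.

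Suppose that one does. Together with the standard matching it contains an alternating cycle. That is, there are points $y^1,y^2,\dots$ and lines $\Lambda_1,\Lambda_2,\dots$, indexed cyclically, such that $y^s$ is matched to $\Lambda_s$ in the standard matching and to $\Lambda_{s+1}\ne\Lambda_s$ in the other. The distinct points $y^s$ and $y^{s+1}$ both lie on $\Lambda_{s+1}$.

Let $i$ be the smallest direction of a line in the cycle, and consider any step for which $\Lambda_{s+1}$ has direction $i$. The line $\Lambda_s$ also passes through $y^s$, so its direction $a$ is greater than $i$, and $y^s$ has label $l_a$. Then $\Delta(y^s,i)=0$ forces $d_i(y^s)=0$, so $j_i$ is not in the set of $y^s$. Thus $y^s$ is the root of $\Lambda_{s+1}$, and $j_i$ belongs to the set of $y^{s+1}$. So every step in direction $i$ adds $j_i$ to the set, while steps in other directions do not affect $j_i$. This is impossible around a cycle.
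\end{IEEEproof}

\end{document}
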